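\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Db}{\mathbb{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{Assumptions}{Assumptions}

\begin{document}

\title{Identifiability of isotropic elastic moduli from full-field measurements under prescribed loads}
\author{Claude}
\date{Autonomous unpublished manuscript}
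\maketitle

\begin{abstract}
The moduli of an isotropic elastic solid can be reconstructed from finitely many internal displacement fields when these fields satisfy a non-degeneracy condition, which depends on the unknown solid. We ask whether some finite family of boundary loads, fixed in advance, identifies every smooth solid. The answer is negative. For any finite family of static loads, in dimension two or three, we construct smooth media with different bulk moduli whose displacement fields coincide throughout the body. In dimension three and at any positive frequency, the shear modulus is not determined either, for any finite family of loads whose span contains no non-zero rigid motion. In the opposite direction, any three independent static fields determine the shear modulus of a planar solid, with no non-degeneracy condition, once the moduli are known at one point. The number three is sharp. The counterexamples rest on an exact control result: by designing the medium, arbitrary independent loads can be made to produce a prescribed family of fields on a small ball.
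\end{abstract}

\section{Introduction}

In elastography a body is loaded at its boundary, the resulting displacement is imaged in its interior, and the elastic moduli are computed from these images. Only finitely many experiments can be made, and their loads are usually chosen before anything is known about the specimen.

Bal, Bellis, Imperiale and Monard \cite{BBIM} reconstruct the two moduli of an isotropic solid from two fields $u_1,u_2$, provided that
\begin{equation}\label{E}
\det\mathcal{E}\neq0,\qquad \mathcal{E}=(\dv u_1)\,\eps(u_2)-(\dv u_2)\,\eps(u_1).
\end{equation}
They give explicit loads that achieve \eqref{E} in a homogeneous solid, and they raise the problem of controlling it from the boundary in a heterogeneous one. Related rank conditions appear in \cite{BG,BO}, in the anisotropic theory \cite{BMU} and in the recent analysis \cite{BKS}. Loads that enforce such conditions are obtained from complex geometrical optics or Runge approximation \cite{Lai,BMU}, and then depend on the medium. In scalar models they can also be drawn at random \cite{Alb}. Special degenerate fields that do not determine the moduli are known \cite{BG,BO}, but such examples leave open whether a good choice of loads avoids them.

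For the scalar conductivity equation in three dimensions, Alberti, Bal and Di Cristo \cite{ABD} showed that no finite set of boundary values prevents critical points for all conductivities. Such a degeneracy is compatible with uniqueness. A scalar coefficient is determined by one solution despite its critical points \cite{Ale}, and one Lam\'e parameter is stably determined by one field when the other is known \cite{DFRV}. In both cases the degeneracy is handled by unique continuation. One may therefore expect that a few well-chosen loads, or at least sufficiently many, always determine both elastic moduli. The complete displacement-to-traction map does so in three dimensions, even without internal data \cite{OAI,DD}.\\

We show that this expectation is false. Whatever finite family of static loads is chosen, there are distinct smooth media that produce the same displacement fields in the whole body and the same boundary tractions. In three dimensions and at a positive frequency this affects the shear modulus, which is the quantity usually imaged. We also prove that the shear modulus of a planar solid is determined by any three independent static loads.

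Non-uniqueness requires the fields to satisfy identities on an open set, so the stable topological obstructions used in \cite{ABD} are not sufficient. We first control finitely many derivatives of the fields at a point, by means of a network of thin rods, and then remove the remaining error exactly. The use of high-contrast structures to route boundary data is inspired by \cite{ABD} and by the synthesis of elastic responses in \cite{CES,GMO}. The exact correction uses the Nash--Moser theorem for an underdetermined system, in the spirit of \cite{Gro}, and the classical link between complex ellipticity and solvability with prescribed support, see \cite{Smi,IMOT}.

The paper is arranged in the following way.
\begin{enumerate}[label=(\roman*),noitemsep]
\item Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:res} states the three theorems.
\item Section \ref{sec:rods} constructs media that control the Taylor polynomials of the fields at a point.
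\item Section \ref{sec:glue} upgrades this to exact control on a ball and proves non-uniqueness of the bulk modulus.
\item Section \ref{sec:shear} constructs an inclusion that hides a change of the shear modulus.
\item Section \ref{sec:plane} proves the planar uniqueness theorem. It is independent of Sections \ref{sec:rods}--\ref{sec:shear}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded connected domain with smooth boundary, and let $\eps(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$. A \emph{medium} $\Cc$ is a pair $\lambda,\mu\in C^\infty(\overline\Omega)$ such that
\[
\alpha=d\lambda+2\mu>0,\qquad \beta=2\mu>0\quad\text{on }\overline\Omega .
\]
As in \cite{BBIM}, $\alpha$ and $\beta$ are the eigenvalues of the elasticity tensor. We call them the bulk and shear moduli. The stress is $\Cc\!:\!\eps(u)=\lambda(\dv u)I+2\mu\eps(u)$, and $L_\Cc u=\dv(\Cc\!:\!\eps(u))$. The density $\rho>0$ is a known constant. Given loads $g_n\in H^{1/2}(\partial\Omega)^d$ and frequencies $\omega_n\ge0$, the data are the solutions of
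\begin{equation}\label{fwd}
L_\Cc u_n+\rho\,\omega_n^2u_n=0\ \text{ in }\Omega,\qquad u_n=g_n\ \text{ on }\partial\Omega,\qquad n=1,\dots,N .
\end{equation}
Let $\Rc$ be the space of infinitesimal rigid motions. The following hypothesis concerns the loads only.

\begin{Assumptions}\label{hyp}
No non-trivial linear combination of $g_1,\dots,g_N$ is the trace of an element of $\Rc$.
\end{Assumptions}

\noindent It holds for all linearly independent loads that vanish on a common open part of $\partial\Omega$.

The \emph{reference medium} is $\lambda=\mu=1$, with operator $L_0=\Delta+2\nabla\dv$ and Kelvin fundamental solution $G$. We write $\Pc_K$ for the space of polynomial solutions of $L_0u=0$ of degree at most $K$, and $B_r$ for the ball of radius $r$ centred at the origin. A function is \emph{flat} on a set if it vanishes there to infinite order. Besides standard elliptic theory, we use three results.
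\begin{enumerate}[label=(\alph*),noitemsep]
\item \emph{Unique continuation} \cite{AM}. A solution of the Lam\'e system with smooth coefficients, on a connected open set, vanishes if it vanishes on an open subset.
\item \emph{Bogovski\u\i's operator} \cite{CM,Gal}. On an annulus there is a linear operator $T$, bounded from $H^s_0$ to $H^{s+1}_0$ for every integer $s\ge0$, such that $\dv TF=F-\varphi_0\int F$ for a fixed test function $\varphi_0$.
\item \emph{The Nash--Moser theorem} \cite[III.1.1.3]{Ham}. If the derivative of a smooth tame map between tame Fr\'echet spaces has a smooth tame family of right inverses, then the map locally has a smooth tame right inverse.
\end{enumerate}

\section{Identifiability of elastic moduli}\label{sec:res}

In the first two theorems, $N$ is arbitrary and $\Oc\Subset\Omega$ is an arbitrary ball.

\begin{theorem}\label{th:bulk}
Let $d=2$ or $3$. Suppose either that all $\omega_n$ vanish, the loads being arbitrary, or that Assumptions \ref{hyp} hold, the frequencies being arbitrary. There are a medium, homogeneous outside $\Oc$, and a ball $\Oc'\subset\Oc$ such that the problems \eqref{fwd} are uniquely solvable and
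\[
\dv u_n=0\ \text{ in }\Oc',\qquad n=1,\dots,N .
\]
Adding to $\alpha$ any non-negative function in $C^\infty_c(\Oc')$ preserves unique solvability and changes none of the fields $u_n$.
\end{theorem}

\noindent In this medium, the tensor $\mathcal E$ of \eqref{E} vanishes identically in $\Oc'$ for every pair of linear combinations of the fields.

\begin{theorem}\label{th:shear}
Let $d=3$ and $\omega_1=\dots=\omega_N=\omega>0$, and let Assumptions \ref{hyp} hold. There are two media $(\alpha,\beta)$ and $(\alpha',\beta')$, equal to the same constants outside $\Oc$, such that $\beta\ne\beta'$, the problems \eqref{fwd} are uniquely solvable for both, and
\[
u_n=u_n'\ \text{ in }\Omega,\qquad n=1,\dots,N .
\]
\end{theorem}

\noindent In both theorems the media agree near $\partial\Omega$. Measuring the tractions or the boundary values of the moduli therefore does not restore uniqueness.

\begin{theorem}\label{th:plane}
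Let $d=2$ and $N=3$, let all $\omega_n$ vanish, and let Assumptions \ref{hyp} hold. If two media coincide at one point of $\overline\Omega$ and produce the same fields $u_1,u_2,u_3$, then
\[
\beta=\beta'\qquad\text{and}\qquad(\alpha-\alpha')\dv u_n=0\quad\text{in }\Omega,\qquad n=1,2,3 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{th:plane} fails for $N=2$. The fields $(0,x_2)$ and $(-x_2^2/2,\,x_1x_2)$ are static solutions whenever $\lambda=0$ and $\mu$ depends on $x_1$ only. By Theorem \ref{th:bulk}, the conclusion on $\alpha$ cannot be improved, whatever the number of loads.
\end{remark}

In Sections \ref{sec:rods}--\ref{sec:shear}, Assumptions \ref{hyp} hold and coordinates are chosen so that $\Oc=B_2$.

\section{Control of Taylor polynomials}\label{sec:rods}

This section is static. Its aim is the following statement, which says that all derivatives of all the fields at the origin, up to a given order, can be varied freely around zero.

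\begin{proposition}\label{prop:jets}
Let $K\ge1$. There are a Euclidean space with closed unit ball $\Bb$, media $\Cc_a$ and linear isomorphisms $\Phi_a$ from $\Pc_K^N$ onto that space, for $a\in\Bb$, with the following properties. Both depend continuously on $a$, the media in the uniform norm. Each $\Cc_a$ is the reference medium in $B_{1/4}$ and outside $B_2$. If $J(a)\in\Pc_K^N$ collects the Taylor polynomials of degree $K$ at $0$ of the static solutions with loads $g_n$, then
\begin{equation}\label{jets}
|\Phi_aJ(a)-a|\le1/2,\qquad a\in\Bb .
\end{equation}
\end{proposition}

\subsection{Pin-jointed frameworks}

We separate the ball $B_{1/2}$ from the rest of the body by the gap $\Gamma=B_1\setminus\overline B_{1/2}$. Let $u_n^o$ solve $L_0u^o_n=0$ in $\Omega\setminus\overline B_1$, with load $g_n$ and zero traction on $\partial B_1$. No non-trivial combination of these fields is rigid on an open part of $\partial B_1$. Otherwise Holmgren's theorem would make it rigid everywhere, against Assumptions \ref{hyp}. In particular their traces on $\partial B_1$ span an $N$-dimensional space $\Xc$ of smooth fields.

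Let $L_0u=0$ in $B_{1/2}$, with traction $h$ on $\partial B_{1/2}$. Any linear form on $\Pc_K/\Rc$, applied to the Taylor polynomial of $u$, can be written as $\int h\cdot y$. The field $y$ is smooth by interior regularity, and unique modulo $\Rc$. Let $\Yc$ be the span of these fields and of the traces of $\Rc$. Then
\begin{equation}\label{ident}
\Pc_K/\Rc\simeq(\Yc/\Rc)^*,
\end{equation}
and the Taylor polynomial of $u$ corresponds to the form $y\mapsto\int h\cdot y$. We take for $\Bb$ the unit ball of the space of bilinear forms on $\Xc\times\Yc$.

A \emph{framework} is a finite set of straight bars in $\overline\Gamma$. Their end points are \emph{terminals} if they lie on $\partial\Gamma$, and \emph{free nodes} otherwise. Each bar has a stiffness, and its energy is the stiffness times the square of its linearized elongation. Given displacements $u\in\Xc$ and $y\in\Yc$ of the terminals, the energy of the framework is the minimum of the total energy over the displacements of the free nodes.

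\begin{lemma}\label{lem:frame}
There is a framework, with positive stiffnesses depending continuously on $a\in\Bb$, whose energy has the form
\[
Q_a(u,y)=Q_a(u,0)-2a(u,y)+b_a(y,y),
\]
with $b_a$ symmetric and positive definite on $\Yc$. Its bars meet only at common end points. Each terminal belongs to one bar, which is transversal to $\partial\Gamma$.
\end{lemma}

\begin{proof}
Call \emph{link} a framework of the following kind. A free node $M_1$ is joined to $d$ terminals on $\partial B_1$. A free node $M$ is joined to $M_1$ and to $d-1$ terminals on $\partial B_1$. At each of the two nodes, the $d$ bars just listed have independent directions. A last bar, with direction $e$, joins a terminal $P\in\partial B_{1/2}$ to $M$. Given $u$, there are unique displacements of $M_1$ and $M$ for which the first $2d$ bars keep their lengths. Let $l(u)$ be the component along $e$ of this displacement of $M$, and let $l'(y)=e\cdot y(P)$. The energy of the link is $\kappa\,(l(u)-l'(y))^2$, where $\kappa$ can be given any positive value by scaling the stiffnesses.

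Fix $u\in\Xc\setminus\{0\}$, a point $P$ and a direction $e$ with $e\cdot P>0$. We claim that $l(u)$ can be given either sign. The ray from $P$ in the direction $e$ meets $\partial B_1$ at a point $X$. Take a small cap around $X$ whose convex hull avoids $\overline B_{1/2}$. Since $u$ is not rigid on this cap, it contains points $A_1,\dots,A_d$ with
\[
(A_1-A_2)\cdot(u(A_1)-u(A_2))\ne0 .
\]
We may assume that they span a hyperplane that does not contain $X$. Let $\nu$ be its unit normal and $Z=(A_1+A_2)/2$. Join $M_1=Z+s\nu$ to the $A_i$. Its displacement $\xi_s$ solves $(M_1-A_i)\cdot(\xi_s-u(A_i))=0$ for all $i$. Adding the first two equations shows that $s\,\nu\cdot\xi_s$ has a limit $c\ne0$ as $s\to0$. The other components of $\xi_s$ stay bounded.

Take $M$ on the ray and close to $X$, so that $(M-Z)\cdot\nu\ne0$. Join it to $d-1$ points of the cap, in directions that span a hyperplane containing neither $e$ nor $M-Z$. Then $s$ times the displacement of $M$ tends to a non-zero vector normal to this hyperplane. Hence $s\,l(u)$ has a non-zero limit, and the claim follows by taking $s$ of either sign.

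Now let $\sum_nu_n^o\otimes y_n\in\Xc\otimes\Yc$ be non-zero. Choose $P,e$ such that $u=\sum_n(e\cdot y_n(P))u_n^o\ne0$. By the claim, some $l\otimes l'$ is negative on this tensor. So the forms $l\otimes l'$ lie in no closed half-space with $0$ on its boundary, and finitely many of them, $l_i\otimes l_i'$, positively span all bilinear forms.

This property survives small displacements of the nodes, so we may put the links in general position. For $d=3$ their bars then meet only as stated. For $d=2$ they may cross transversally, two at a time. We insert a free node at each crossing and give the pieces stiffnesses inversely proportional to their lengths, so that in series they reproduce the original bar. As in \cite{GMO}, this does not change the energy, because the components of the new displacement along the two bars are independent.

Finally, there is a relation $\sum_i\kappa^0_i\,l_i\otimes l'_i=0$ with all $\kappa_i^0>0$. Adding a large multiple of it to a linear representation of $a$ gives positive affine functions $\kappa_i(a)$ on $\Bb$ with $\sum_i\kappa_i(a)\,l_i\otimes l_i'=a$. The $l_i'$ span $\Yc^*$, so $b_a=\sum_i\kappa_i(a)\,l'_i\otimes l'_i$ is positive definite.
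\end{proof}

\subsection{Passage to smooth media}

\begin{proof}[Proof of Proposition \ref{prop:jets}]
All limits below are uniform in $a\in\Bb$.

\emph{Thin rods.} Surround each bar by a tube of radius $\eta$, and each node or terminal by a ball of radius $C_1\eta$. The constant $C_1$ is so large that, outside these balls, the tubes of radius $2\eta$ are disjoint and lie in $\Gamma$. In $\Gamma$ set $\lambda=0$ and
\[
\mu=\eta^{1-d}\ \text{ in the balls},\qquad \mu=\eta^{1-d}\mu_j\ \text{ in the rest of tube }j,\qquad\mu=\eta\ \text{ elsewhere}.
\]
Here $2\mu_j|B^{d-1}|$ is the stiffness of bar $j$ times its length, and $B^{d-1}$ is the unit ball of $\R^{d-1}$. Let $Q^\eta_a(\varphi)$ be the minimum of $\int_\Gamma2\mu|\eps(w)|^2$ among fields with trace $\varphi$ on $\partial\Gamma$. We claim that $Q_a^\eta\to Q_a$ on $\Xc\oplus\Yc$ as $\eta\to0$.

For the upper bound, take a smooth $w$ with trace $\varphi$ and with the optimal values at the free nodes. On a bar with direction $e$, we can make $e\cdot\eps(w)e$ as close to a constant in $L^2$ as we wish. Let $s$ and $x_1',\dots,x'_{d-1}$ be axial and transverse coordinates. Add to $w$ a field $\sum_ix'_i\,c_i(s)$ that cancels all the other components of $\eps(w)$ on the axis. Cut this field off at scale $\eta$, outside the tube and near its ends. The resulting fields are uniformly Lipschitz. The ends and the region where $\mu=\eta$ contribute $O(\eta)$ to the energy, and each tube contributes $2\mu_j|B^{d-1}|\int(e\cdot\eps(w)e)^2\,ds+o(1)$.

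For the lower bound, take fields $w$ of bounded energy, extended outside $\Gamma$ by a fixed smooth extension of $\varphi$. On the ball around a node $X$ we have $\|\eps(w)\|^2_{L^2}=O(\eta^{d-1})$. Korn's inequality and the trace theorem, rescaled, give $r_X\in\Rc$ such that $w-r_X$ has root mean square $O(\eta^{1/2})$ on the ball and on each cross-section of a tube contained in it. If $X$ is a terminal, a fixed fraction of the ball lies outside $\Gamma$, whence $r_X(X)=\varphi(X)+O(\eta^{1/2})$. The mean of $e\cdot r_X$ over a cross-section equals $e\cdot r_X(X)$. Integrate $e\cdot\eps(w)e$ along each tube and apply the Cauchy--Schwarz inequality. This bounds the energy from below, up to $o(1)$, by that of the framework with node displacements $r_X(X)$. The claim follows.

\emph{Weak coupling.} Fix $\eta$. Multiply the moduli in $\Gamma$ by $\epsilon>0$, use the reference medium outside $\Gamma$, and let $u_n$ be the static solutions. Compare their energy with that of a field equal to $u_n^o$ outside $B_1$ and to $0$ in $B_{1/2}$. As $\epsilon\to0$, this shows that $u_n\to u_n^o$ in $H^1(\Omega\setminus\overline B_1)$, that $\eps(u_n)\to0$ in $L^2(B_{1/2})$, and that $u_n$ is bounded in $H^1(\Gamma)$. Along subsequences, $u_n$ thus tends in $H^1(B_{1/2})$ to some $r_n\in\Rc$. If $h_n$ is the traction on $\partial B_{1/2}$, the equilibrium equation gives
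\begin{equation}\label{weak}
\epsilon^{-1}\!\int h_n\cdot y\;\longrightarrow\;-Q^\eta_a\big[(u_n^o,r_n),(0,y)\big],\qquad y\in\Yc,
\end{equation}
where brackets denote the polar form. The left side vanishes for $y\in\Rc$. Since $b_a$ is definite, this determines $r_n$ and bounds it uniformly for small $\eta$. The right side of \eqref{weak} is then $a(u_n^o,y)-b_a(r_n,y)+o(1)$ as $\eta\to0$.

For $J=(J_n)\in\Pc_K^N$, let $r(J_n)$ be the rigid motion having the same value and rotation as $J_n$ at $0$. Let $h(J_n)\in\Yc^*$ be the form given by \eqref{ident}. Define
\[
(\Phi_aJ)(u_n^o,y)=\epsilon^{-1}h(J_n)(y)+b_a(r(J_n),y).
\]
This map is an isomorphism, because $h(J_n)$ vanishes on $\Rc$ and $b_a$ is definite there. Choosing first $\eta$ and then $\epsilon$ small, we get $|\Phi_aJ(a)-a|\le1/4$.

\emph{Smoothing.} Mollify the moduli. They keep their bounds and converge in measure, so the solutions converge in $H^1(\Omega)$. Their Taylor polynomials at $0$ converge as well, and \eqref{jets} follows.
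\end{proof}

\section{Exact control on a ball}\label{sec:glue}

\subsection{Target fields}

The fields to be produced are close to gradients of harmonic polynomials. They are selected by the following algebraic property, where $\partial_\theta=\theta\cdot\nabla$ and the dot product is bilinear.

\begin{lemma}\label{lem:symb}
There are real homogeneous harmonic polynomials $H_1,\dots,H_N$, with degrees between $2$ and some $\ell$, and all of degree $\ell$ if $d=3$, with the following property. Let $x\in\R^d\setminus\{0\}$ and $\theta\in\mathbb C^d\setminus\{0\}$, with $\theta\cdot\theta=0$. If $y_n\in\mathbb C^d$ and $t_n\in\mathbb C$ satisfy $\theta\cdot y_n=0$ and
\begin{equation}\label{symb}
\sum_{n=1}^N\partial_\theta^i\big(y_n\cdot\nabla H_n-(i-1)t_nH_n\big)(x)=0,\qquad i=1,\dots,\ell,
\end{equation}
then all $y_n$ and $t_n$ vanish.
\end{lemma}

\begin{proof}
For $d=2$ take $H_n=\operatorname{Re}(x_1+\mathrm{i}x_2)^{2n}$. Each $y_n$ is a multiple of $\theta$, and $\partial_\theta^{2n}H_n$ is a non-zero constant. If $n$ were the largest index with $(y_n,t_n)\ne0$, the equation $i=2n$ would give $t_n=0$, and the equation $i=2n-1$ would give $y_n=0$.

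For $d=3$ take $\ell=18N+13$. By homogeneity we may assume $|x|=1$. Fix $x,\theta$ and $(y_n,t_n)_n$, with one pair $(y,t)$ non-zero. On the harmonic polynomial $(\xi\cdot x)^\ell$, where $\xi\cdot\xi=0$, the corresponding term of \eqref{symb} is, for $i<\ell$, a non-zero multiple of
\[
(\xi\cdot\theta)^i(\xi\cdot x)^{\ell-1-i}\;\xi\cdot\big((\ell-i)y-(i-1)t\,x\big).
\]
Consider these functions on the conic $\xi\cdot\xi=0$ near $\xi=\theta$. There $\xi\cdot\theta$ vanishes to order two. The factor $\xi\cdot x$ vanishes to order at most one, since $x$ is real. The last factor vanishes to order at most two, except for at most one $i$, for which it is identically zero. So for the other $i$ among $3,6,\dots,\ell-1$ the orders of vanishing are distinct.

It follows that \eqref{symb} imposes at least $6N+3$ independent real linear conditions on $(H_1,\dots,H_N)$. The parameters $x$, $[\theta]$ and $[(y_n,t_n)_n]$ range over a real algebraic manifold of dimension $2+2+(6N-2)=6N+2$. The tuples for which the property fails therefore form a semialgebraic set of positive codimension.
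\end{proof}

We fix these polynomials and set $v^0=(\nabla H_n)_n$. Each $\nabla H_n$ is divergence-free and solves $L_0u=0$.

\subsection{A parametrix with prescribed support}

Let $\Ab=\{1\le|x|\le2\}$ and $\Db=\{1\le|x|\le3\}$. Let $\mathcal M$ be the space of smooth functions on $\Ab$ that are flat on $\partial\Ab$. Let $\mathcal F$ be the space of smooth $\R^{dN}$-valued functions on $\Db$ that are flat on $\partial B_1$. Their elements are extended by zero across the spheres where they are flat. For $m\in\mathcal M$, let $L_m=L_0+\dv(2m\,\eps(\cdot))$ be the operator of the medium $\lambda=1$, $\mu=1+m$.

Given $p=(m,z,k)\in\mathcal M\times C^\infty(\Db)^{dN}\times\R^N$, the linearization of the equations $(L_m+k_n)z_n=0$ with respect to $(m,z)$, and its formal adjoint, are
\begin{align*}
\Ac_p(\hat m,\hat w)&=\big((L_m+k_n)\hat w_n+\dv(2\hat m\,\eps(z_n))\big)_n,\\
\Ac_p^*y&=\Big(-2\sum_n\eps(z_n)\!:\!\nabla y_n,\ \big((L_m+k_n)y_n\big)_n\Big).
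\end{align*}
Set $p_0=(0,v^0,0)$.

\begin{lemma}\label{lem:finite}
There is an integer $q$ such that, for $p$ near $p_0$ and all smooth $y$ on $\Ab$,
\begin{equation}\label{finite}
\partial^\gamma y=E_\gamma\Ac_p^*y+R_\gamma y,\qquad|\gamma|=q .
\end{equation}
Here $E_\gamma$ and $R_\gamma$ are differential operators, $R_\gamma$ has order less than $q$, and their coefficients are smooth functions of $x$ and of finitely many derivatives of $p$.
\end{lemma}

\begin{proof}
Let $t_n=\dv y_n$ and $Z=(y_n,t_n)_n$. Write $\equiv$ for equality modulo differential operators applied to $\Ac^*_py$. The equation $(L_m+k_n)y_n\equiv0$ expresses $\Delta y_n$ through $Z$ and $\nabla Z$. Its divergence, after this expression is substituted, does the same for $\Delta t_n$. Thus $\Delta Z\equiv CZ$ with $C$ of first order. At $p_0$ we have $CZ=(-2\nabla t_n,0)_n$. Define
\[
P_1Z=\sum_n\eps(z_n)\!:\!\nabla y_n,\qquad P_{i+1}=\tfrac12\big([\Delta,P_i]+P_iC\big).
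\]
By induction, $P_i$ has order at most $i$ and $P_iZ\equiv0$. At $p_0$ the coefficients are harmonic, and the induction gives
\[
P_iZ=\sum_n\big(\nabla^i\nabla H_n\cdot\nabla^iy_n-(i-1)\nabla^iH_n\cdot\nabla^it_n\big).
\]
Consider the system
\[
(\Delta-C)Z\equiv0,\qquad\dv y_n-t_n=0,\qquad P_iZ\equiv0\quad(1\le i\le\ell).
\]
By Lemma \ref{lem:symb}, its principal symbol at $p_0$ is injective for every $x\in\Ab$ and every complex $\theta\ne0$. Fix $x$. By the Nullstellensatz, the maximal minors of the symbol generate all monomials in $\theta$ of sufficiently high degree. By Cramer's rule, for $q$ large, the equations differentiated up to total order $q-1$ can be solved for all derivatives of $Z$ of order $q-1$ in terms of lower ones.

This is a full-rank condition on a finite matrix. It is open in $(x,p)$ and persists when $q$ increases. By compactness one $q$ serves for all $x\in\Ab$ and all $p$ near $p_0$, and the least-squares solution has smooth coefficients. Differentiate once more and substitute. The derivatives of order $q$ are then expressed through derivatives of $Z$ of order at most $q-2$, which gives \eqref{finite}.
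\end{proof}

Iterating Bogovski\u\i's operator on $\Ab$, we write $F=(-1)^q\sum_{|\gamma|=q}\partial^\gamma T_\gamma F+\Pi F$. Here $T_\gamma:H^s_0\to H_0^{s+q}$, and $\Pi$ has finite rank and takes values in test functions. Transposing \eqref{finite} gives
\begin{equation}\label{param}
\Ac_p\sum_\gamma E_\gamma^*T_\gamma F=F-\Big(\Pi+\sum_\gamma R_\gamma^*T_\gamma\Big)F .
\end{equation}
The last operator maps $H^s_0$ to $H_0^{s+1}$, and all terms are supported in $\Ab$.

\subsection{Local gluing}

Fix a smooth $\zeta$ that vanishes near $\overline B_2$ and equals $1$ for $|x|\ge5/2$. For a field $z$ on $\Db$ put
\[
\Bc z=\big(z-G*[L_0,\zeta]z\big)\big|_{\partial B_3}.
\]
This extracts the incoming part of $z$. If $z$ is a polynomial solution, then $[L_0,\zeta]z=-L_0((1-\zeta)z)$, so that $\Bc z=z|_{\partial B_3}$.

\begin{proposition}\label{prop:local}
There are integers $K\ge\ell$ and $s_0$, and $\eta_0>0$, with the following property. On the set of $(v,k,e)\in C^\infty(\Db)^{dN}\times\R^N\times C^\infty(\partial B_3)^{dN}$ where
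\begin{equation}\label{near}
\|v-v^0\|_{C^{s_0}}\le\eta_0,\qquad|k|\le\eta_0,\qquad\|e\|_{C^{s_0}}\le\eta_0,
\end{equation}
there is a continuous map $(v,k,e)\mapsto(m,w,c)\in\mathcal M\times\mathcal F\times\Pc_K^N$ such that $|m|\le\frac12$, $\|w\|_{C^1}+|c|\le1$, and
\begin{equation}\label{local}
(L_0+k_n)w_n+\dv\big(2m\,\eps(v_n+w_n)\big)=0\ \text{ in }\Db,\qquad\Bc(v+w)=v^0+c+e .
\end{equation}
\end{proposition}

\begin{proof}
The space $\mathcal M$ is tame \cite[II.1.3.8]{Ham}. So is $\mathcal F$, since extension across $\partial B_3$ makes it a tame direct summand of a space of the same kind as $\mathcal M$. Consider the map that sends $(m,w,c,v,k)$ to the left side of the first equation in \eqref{local}, together with $\Bc(v+w)-v^0-c$, $v$ and $k$. It is smooth tame, its first component lies in $\mathcal F$, and it sends $(0,0,0,v^0,0)$ to $(0,0,v^0,0)$. By the Nash--Moser theorem, it suffices to find a smooth tame family of right inverses of
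\[
\widetilde\Ac_p(\hat m,\hat w,\hat c)=\big(\Ac_p(\hat m,\hat w),\ \Bc\hat w-\hat c\big),\qquad p=(m,v+w,k)\text{ near }p_0 .
\]

\emph{Parametrix.} Let $\Gc^s$ be the space of pairs $(F,\varphi)\in H^s(B_3)\times H^{s+3/2}(\partial B_3)$ with $F=0$ in $B_1$. Given a smooth pair, solve $L_0w^1=F$ in $B_3$ with $w^1=\varphi$ on $\partial B_3$. Let $\chi$ vanish near $\overline B_1$ and equal $1$ near $\{|x|\ge2\}$. Then $F'=F-L_m(\chi w^1)$ is supported in $\Ab$, and its $H^s_0$ norm is controlled by the $\Gc^s$ norm of the data. Set
\[
\mathcal T_p(F,\varphi)=(0,\chi w^1,0)+\Big(\sum_\gamma E^*_\gamma T_\gamma F',\,0\Big).
\]
Then $\widetilde\Ac_p\mathcal T_p=I-\Kc_p$. The operator $\Kc_p$ consists of the remainder in \eqref{param} and of the terms $-k\chi w^1$ and $(G*[L_0,\zeta]w^1)|_{\partial B_3}$. Each of them gains a derivative. The product inequalities give, for some fixed $s_1$ and all $s\ge0$,
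\begin{equation}\label{tame}
\|\Kc_pf\|_{\Gc^{s+1}}\le C_s\big(\|f\|_{\Gc^s}+\|p\|_{C^{s+s_1}}\|f\|_{\Gc^0}\big).
\end{equation}
In particular $I-\Kc_p$ is Fredholm of index zero on $\Gc^0$. It depends continuously on $p$.

\emph{Choice of $K$.} Consider the functionals $(y,\psi)\in L^2(\Db)\times H^{-3/2}(\partial B_3)$ that annihilate all $\widetilde\Ac_{p_0}(\hat m,\hat w,0)$. They annihilate the range of $I-\Kc_{p_0}$, so they form a finite-dimensional space. If $\psi=0$, the extension of $y$ by zero solves $L_0y=0$ in $\{|x|>1\}$, and $y=0$ by analyticity. So these functionals are determined by $\psi$.

Traces of polynomial solutions are dense on $\partial B_3$. Indeed $f\mapsto L_0((9-|x|^2)f)$ is injective, hence bijective, on polynomials of any bounded degree, so every polynomial has the trace of a polynomial solution. For $K$ large, therefore, no non-zero functional as above annihilates $\Pc_K^N$. With this $K$, the range of $\widetilde\Ac_{p_0}$ on smooth data is dense in $\Gc^0$.

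\emph{Right inverse.} Choose finitely many smooth data whose images span a complement of the range of $I-\Kc_{p_0}$. Add to $\mathcal T_p$ a fixed finite-rank operator that sends a basis of the kernel of $I-\Kc_{p_0}$ to these data. The new operator $\widetilde\Ac_p\mathcal T_p=I-\Kc_p$ is invertible on $\Gc^0$ at $p_0$, hence uniformly so near $p_0$, and \eqref{tame} still holds. By induction on $s$, \eqref{tame} shows that the inverse preserves each $\Gc^s$, is continuous, and satisfies tame estimates. It is therefore smooth tame \cite[II.3.1.1]{Ham}. The required family is $\mathcal T_p(I-\Kc_p)^{-1}$.
\end{proof}

\subsection{Matching with the loads}

We apply Proposition \ref{prop:jets} with this $K$ and magnify the body. Put $\Omega_\delta=\delta^{-1}\Omega$ and $g_n^\delta(x)=\delta^{-K-1/2}g_n(\delta x)$.

\begin{proposition}\label{prop:global}
There are $\delta,k_0>0$ with the following property. Let $|k|\le k_0$, and let $v\in C^\infty(\Db)^{dN}$ satisfy $\|v-v^0\|_{C^{s_0}}\le\eta_0$ and $(L_0+k_n)v_n=0$. Then there are a medium $\Cc$ on $\Omega_\delta$, equal to the reference medium in $B_1$ and outside $B_{2/\delta}$, and fields $u_n$ such that
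\[
L_\Cc u_n+k_nu_n=0\ \text{ in }\Omega_\delta\setminus\overline B_1,\qquad u_n=g_n^\delta\ \text{ on }\partial\Omega_\delta,\qquad u_n-v_n\ \text{ is flat on }\partial B_1 .
\]
The moduli $\alpha,\beta$ are bounded above and below by positive constants independent of $(v,k)$.
\end{proposition}

\begin{proof}
Let $a\in\Bb$ and $\|e\|_{C^{s_0}}\le\eta_0$. Take $(m,w,c)$ from Proposition \ref{prop:local}, and set $z=v+w$ and $f=[L_0,\zeta]z$. The source $f$ is uniformly bounded and supported in $\{2\le|x|\le5/2\}$. Let $\tilde u_n$ solve
\[
L_{\Cc_a(\delta\,\cdot)}\tilde u_n+k_n\tilde u_n=f_n\ \text{ in }\Omega_\delta,\qquad\tilde u_n=g_n^\delta\ \text{ on }\partial\Omega_\delta .
\]
For fixed $\delta$ this problem is coercive when $k$ is small. We assume $\delta<1/20$, so that its medium is the reference one in $B_5$.

Near the origin, the Dirichlet Green function of $\Cc_a$ differs from $G$ by a smooth kernel, with bounds uniform in $a$. Rescale this relation and apply Taylor's formula. On $\partial B_3$ we obtain
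\begin{equation}\label{expand}
\tilde u-G*f=\delta^{-K-1/2}J(a)(\delta\,\cdot)+c_0+e' .
\end{equation}
Here $c_0$ is a constant vector, continuous in $(a,f)$, of size $O(|\log\delta|)$. The logarithm occurs only for $d=2$. The remainder satisfies, for every $j$,
\[
\|e'\|_{C^j}\le C_j\delta^{1/2}+C_{j,\delta}|k| .
\]
Define
\[
J^*=\delta^{K+1/2}(v^0+c-c_0)(\cdot/\delta)\in\Pc_K^N,\qquad a'=a-\Phi_a\big(J(a)-J^*\big).
\]
Since the polynomials have degree at most $K$, we have $J^*=O(\delta^{1/2}|\log\delta|)$. Choose $\delta$ small and then $k_0$ small. By \eqref{jets} we get $|a'|\le1$, and also $\|e'\|_{C^{s_0}}\le\eta_0$. So $(a,e)\mapsto(a',e')$ maps a closed convex subset of a Fr\'echet space continuously into itself. Its image is bounded in every $C^j$, hence relatively compact. The Schauder--Tychonoff theorem gives a fixed point.

At this point $J(a)=J^*$, and \eqref{expand} and \eqref{local} give
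\[
\tilde u-G*f=v^0+c+e=z-G*f\quad\text{on }\partial B_3 .
\]
Moreover $(L_m+k_n)z_n=0$ in $\Db$, so $(L_0+k_n)(\zeta z_n)=f_n$ in $B_3$. Thus $\tilde u_n-\zeta z_n$ solves a homogeneous coercive Dirichlet problem in $B_3$, and vanishes. In particular $\tilde u=z$ for $5/2\le|x|\le3$. Take $u=z$ on $\Db$ and $u=\tilde u$ outside $B_3$. Take for $\Cc$ the medium $\Cc_a(\delta\,\cdot)$ with $m$ added to $\mu$.
\end{proof}

We return to the original problem by scaling. If $\Cc$ and $u_n$ satisfy these equations in all of $\Omega_\delta$ and $c_1>0$, then the medium $c_1\Cc(\cdot/\delta)$ and the fields $\delta^{K+1/2}u_n(\cdot/\delta)$ solve \eqref{fwd}, provided that
\begin{equation}\label{scale}
k_n=\rho\,\omega_n^2\delta^2/c_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:bulk}]
In the static case, rigid motions are solutions for every medium. By linearity we may keep only a maximal subfamily of loads that is independent modulo $\Rc$, and there is nothing to prove if it is empty. So Assumptions \ref{hyp} hold in all cases. Define $k$ by \eqref{scale}, with $c_1$ large.

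Each $\nabla H_n$ is the curl of a homogeneous harmonic polynomial. This potential is a conjugate of $H_n$ if $d=2$, and $-x\times\nabla H_n/(\ell+1)$ if $d=3$. Multiply it by the radial Bessel factor, equal to $1$ at the origin, that turns it into a solution of $(\Delta+k_n)W=0$. Let $v_n$ be the curl of the result. Then $\dv v_n=0$ and $(L_0+k_n)v_n=0$ in $\R^d$, and $v\to v^0$ as $k\to0$.

Apply Proposition \ref{prop:global} and extend $u_n$ by $v_n$ in $B_1$. This gives solutions in $\Omega_\delta$ that are divergence-free in $B_1$. For $k$ small the Dirichlet problems are coercive. Increasing $\alpha$ in $B_1$ preserves coercivity and does not change the stresses of these solutions. Scale back, with $\Oc'=B_\delta$.
\end{proof}

\section{An invisible change of the shear modulus}\label{sec:shear}

Here $d=3$. We construct a radial inclusion to be placed in $B_1$. The point is that one radial profile serves for all spherical harmonics of degree $\ell$.

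\subsection{Radial equations}

Let $Y$ be such a harmonic, let $\Lambda=\ell(\ell+1)$, and let $\nabla_{\mathbb S}$ be the gradient on the unit sphere. In a radial medium, consider
\begin{equation}\label{mode}
u=U(r)\,Y\,e_r+V(r)\,\nabla_{\mathbb S}Y .
\end{equation}
Put $X=(2U-\Lambda V)/r$. Then $\dv u=(U'+X)Y$. The traction on a centred sphere is $RYe_r+S\nabla_{\mathbb S}Y$, and the mean hoop stress is $MY$, where
\begin{equation}\label{const}
R=\lambda(U'+X)+2\mu U',\qquad S=\mu\Big(V'+\frac{U-V}{r}\Big),\qquad M=\lambda(U'+X)+\mu X .
\end{equation}
With a dot denoting $r\,d/dr$, the equation $L_\Cc u+ku=0$ reduces to
\begin{equation}\label{ode}
\dot R=2(M-R)+\Lambda S-krU,\qquad\dot S=-M-3S+\mu(\Lambda-2)V/r-krV .
\end{equation}
Equations \eqref{const} and \eqref{ode} form a linear first-order system for $(U,V,R,S)$. It does not involve $Y$, nor any derivative of the moduli.

\begin{lemma}\label{lem:shell}
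Let $k=1$. On some closed spherical shell there are a radial medium, a solution of \eqref{const} and \eqref{ode}, and smooth radial functions $\hat\lambda$ and $\hat\mu\not\equiv0$ supported in the interior, such that the fields \eqref{mode} satisfy
\begin{equation}\label{invis}
\dv\big(\hat\lambda(\dv u)I+2\hat\mu\,\eps(u)\big)=0 .
\end{equation}
Moreover $R\ne0$ and $S\ne0$ at both ends of the shell.
\end{lemma}

\begin{proof}
We construct the solution and the medium together. Put $z=\log r$ and let $f(z)=f_0+f_1z+f_2z^2$. Solve, near $z=0$, the system
\begin{equation}\label{design}
\begin{gathered}
\dot R=f-rU,\qquad\dot S=-R-rV-zf,\\
U'=\frac X2-\frac{f-\Lambda S}{4\mu},\qquad V'=\frac S\mu+\frac{V-U}r,
\end{gathered}
\end{equation}
in which
\[
\mu=\frac{r\,\big[(\frac12-z)f+(3-\frac\Lambda2)S\big]}{(\Lambda-2)V}.
\]
Then set $\lambda=(R-2\mu U')/(U'+X)$. These definitions give $M-R=\mu(X-2U')=(f-\Lambda S)/2$, and substitution shows that \eqref{const} and \eqref{ode} hold. For $(U,V,R,S)=(2,1,-1,0)$ at $z=0$ and $f_0=1$, we find at that point
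\[
\mu=\frac1{2(\Lambda-2)},\qquad U'+X=7-2\Lambda\ne0,\qquad\lambda=\frac1{(\Lambda-2)(2\Lambda-7)}>0 .
\]
So for all nearby data, and for bounded $f_1,f_2$, the system is regular and defines a medium on a fixed interval around $z=0$.

Differentiating \eqref{design} gives
\[
\ddot S=2r(U-V)-r^2S/\mu-2f-z\dot f .
\]
For the data above, $S=\dot S=\ddot S=0$ at $z=0$. The third derivative of $S$ there is $-3f_1$ plus terms independent of $f_1,f_2$. The fourth is $-8f_2$ plus terms independent of $f_2$. Choose $f_1,f_2$ so that $S=z^4+O(z^5)$. The map from $(S(0),R(0),f_0,f_1)$ to $S$ and its first three derivatives at $z=0$ then has a triangular Jacobian, with diagonal $(1,-1,-2,-3)$.

The divided differences of $S$ on the nodes $-s,-s,s,s$ depend smoothly on $s$ and on the parameters. At $s=0$ they are the Taylor coefficients of order $0$ to $3$. By the implicit function theorem, for small $s>0$ we can adjust the four parameters so that
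\[
S=(z^2-s^2)^2S_1(z),\qquad S_1>0\ \text{ on }[-2s,2s].
\]
This interval is the shell. On it $f>0$, $R<0$ and $U'+X\ne0$.

For $|z|<s$ define
\[
\phi(z)=\exp\Big(-\int_0^z\frac{z'f(z')}{S(z')}\,dz'\Big),\qquad b=-\frac{z\phi}S .
\]
The integrand has double poles at $\pm s$, and the integral tends to $+\infty$ at both. So $\phi$ and $b$ are flat at $\pm s$, and we extend them by zero. They satisfy $\dot\phi=bf$ and $bS=-z\phi$. Put
\[
\hat\mu=b\mu,\qquad\hat\lambda=\frac{\phi-2b\mu U'}{U'+X}.
\]
The quantities \eqref{const} formed with $(\hat\lambda,\hat\mu)$ and the same $U,V$ are $\hat R=\phi$, $\hat S=bS$ and $\hat M=\phi+b(M-R)$. Equation \eqref{invis} means that they satisfy \eqref{ode} with $k=0$ and with $\hat\mu$ in place of $\mu$. Using \eqref{ode} for $R,S,M$, these two conditions become
\[
\dot\phi=bf,\qquad(bS)^{\textstyle\cdot}=-\phi+b\,(R+\dot S+rV).
\]
The first holds. In the second, both sides equal $-\phi-zbf$, by \eqref{design}.
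\end{proof}

\subsection{Completion to an inclusion}

\begin{lemma}\label{lem:ball}
Let $k=1$ and $(U_*,V_*)\in\R^2\setminus\{0\}$. The medium and the solution of Lemma \ref{lem:shell} can be extended smoothly to a closed ball, in such a way that $1$ is not a Dirichlet eigenvalue of $-L_\Cc$ in this ball. After multiplying the solution by a constant, its boundary value $(U,V)$ is as close to $(U_*,V_*)$ as we wish.
\end{lemma}

\begin{proof}
Consider a homogeneous layer of thickness $\tau$, with $\lambda+2\mu=\tau^2/a^2$ and $\mu=\tau^2/b^2$, where $a,b>0$ are now constants with $3b^2>4a^2$. Use the unknowns $(\tau U,\tau V,R,S)$ and the variable $r/\tau$. Up to terms $O(\tau)$, the system becomes two uncoupled oscillators, with frequencies $a$ and $b$. A fixed state $(U,V,R,S)$ on one side therefore becomes, on the other side, a state with
\begin{equation}\label{layer}
(\tau U,\tau V)_{\rm new}=\pm(aR\sin a,\ bS\sin b)+O(\tau),\qquad(R,S)_{\rm new}=O(1),
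\end{equation}
locally uniformly in $(a,b)$.

Place such a layer inside the shell, and fill the rest with a fixed homogeneous material for which $1$ is not a traction-free eigenvalue of the inner ball. This remains so for small $\tau$. The regular solutions \eqref{mode} in that ball are the combinations of a pressure wave and a shear wave. Their boundary states are characterized by a relation $(U,V)=Z(R,S)$, with a bounded matrix $Z$. By \eqref{layer}, matching with one of them amounts to
\[
(aR\sin a,\ bS\sin b)=O(\tau).
\]
Since $RS\ne0$, the left side has a non-degenerate zero at $(a,b)=(\pi,2\pi)$. Fix $\tau$ small, and smooth the two jumps of the moduli on much thinner shells. The matching equation changes uniformly little near this zero, so it has a solution by Brouwer's theorem.

Place a second layer outside the shell, with $a=\pi/2$ and $b>\pi$. Since $b\sin b$ takes every real value, \eqref{layer} allows the direction of $(U,V)$ at its outer end to approximate any given one, up to sign. Smooth the inner jump in the same way. Finally, by unique continuation each Dirichlet eigenvalue decreases strictly with the radius. A slight change of the outer radius thus avoids the eigenvalue $1$.
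\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shear}]
Write $H_n=r^\ell Y_n$. In the reference medium outside a small ball $B_{r_*}$, take the static solutions that are traction-free on $\partial B_{r_*}$ and differ from $\nabla H_n$ by a decaying field. They have the form \eqref{mode}, with $Y=Y_n$ and common profiles. By scaling they tend to $v^0$ in $C^\infty(\Db)$ as $r_*\to0$. Fix $r_*<1/2$ so that their $C^{s_0}$ distance to $v^0$ is less than $\eta_0/2$. Their displacement $(U_*,V_*)$ at $r=r_*$ is non-zero, since the traction vanishes there.

Take the ball of Lemma \ref{lem:ball} and rescale it to $B_{r_*}$, so that the inertia coefficient becomes a small number $k>0$. Its moduli, and the tractions $R,S$, are then $k$ times fixed functions, while $U,V$ do not depend on $k$. Interpolate the moduli smoothly to the reference values on $r_*\le r\le r_*+k^2$, and use the reference medium beyond. In this thin shell the coefficients of the system are $O(1/k)$, so the state changes by $O(k)$.

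Continue the solution to $r=3$, and let $v_n$ be the field \eqref{mode} with $Y=Y_n$. Its state at $r_*+k^2$ is close to $(U_*,V_*,0,0)$. If the approximation in Lemma \ref{lem:ball} is good enough and $k$ is small, continuous dependence gives $\|v-v^0\|_{C^{s_0}(\Db)}\le\eta_0$.

Apply Proposition \ref{prop:global} with all $k_n=k$. Complete its medium and its fields in $B_1$ by the radial ones. We obtain a smooth medium $\Cc^k$ on $\Omega_\delta$, and solutions $u_n$ with loads $g_n^\delta$. By \eqref{invis}, they remain solutions when any multiple of the rescaled pair $(\hat\lambda,\hat\mu)$ is added to the moduli.

It remains to check unique solvability. Suppose that, along a sequence $k\to0$, there are $w_k\in H^1_0(\Omega_\delta)$ of unit $L^2$ norm with $L_{\Cc^k}w_k+kw_k=0$. Their elastic energy equals $k$. The moduli $\alpha,\beta$ are at least $ck$ everywhere, and at least $c$ outside $B_{r_*+k^2}$, for some $c>0$. By Korn's inequality a subsequence converges, weakly in $H^1_0$ and strongly in $L^2$, to a field of norm one. This limit is rigid outside $B_{r_*}$, hence zero there. In $B_{r_*}$ it is a Dirichlet eigenfunction of the kind excluded by Lemma \ref{lem:ball}. This is a contradiction.

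So the problem is uniquely solvable for small $k$. Positivity and unique solvability persist when a small non-zero multiple of $(\hat\lambda,\hat\mu)$ is added, and this gives the second medium. Scale both back, with $c_1$ determined by \eqref{scale}.
\end{proof}

\section{Uniqueness in the plane}\label{sec:plane}

We prove Theorem \ref{th:plane}. Let $x_0$ be the point where the media coincide, and put
\[
A=\alpha'/\alpha,\qquad B=\beta'/\beta,\qquad D=A-B,\qquad b=1/\beta,\qquad c=1/\alpha+1/\beta .
\]
Then $B(x_0)=1$ and $D(x_0)=0$. For any of the three fields, write the stress in the first medium as $\sigma=PI+S$, with $S$ traceless. The stress in the second medium is $B\sigma+DP\,I$. The two equilibrium equations are
\begin{equation}\label{eq2}
\dv S+\nabla P=0,\qquad\sigma\nabla B+\nabla(DP)=0 .
\end{equation}
The operator $\operatorname{inc}=\Delta\tr-\dv\dv$ annihilates symmetric gradients. Applying it to $\eps(u)=(1/\alpha-b)PI+b\sigma$ gives
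\begin{equation}\label{comp}
\Delta(cP)=\sigma\!:\!\nabla^2b .
\end{equation}
By Assumptions \ref{hyp} and unique continuation, the three stresses $\sigma_n$ are linearly independent on every open set.

\begin{lemma}\label{lem:rel}
Let $K$ be a smooth symmetric matrix field on an open subset of $\{D\ne0\}$, with $K\!:\!\sigma_n=0$ for $n=1,2,3$. Then $K$ is a scalar multiple of $I$ at each point.
\end{lemma}

\begin{proof}
Otherwise, on a small disc, the relation allows us to write $S=sS_0+PS_1$, where $s$ is a scalar function, $S_0,S_1$ are smooth traceless fields independent of $n$, and $S_0\ne0$. In the plane such an $S_0$ is invertible. The second equation of \eqref{eq2} reads
\begin{equation}\label{gradP}
D\nabla P=-P\nabla A-S\nabla B .
\end{equation}
It gives $\nabla P$ as a linear function of $(P,s)$, and the first equation then does the same for $\nabla s$. A solution on the disc is thus determined by the value of $(P,s)$ at one point. This contradicts the independence of the three stresses.
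\end{proof}

\begin{lemma}\label{lem:blow}
Let $W$ be a connected component of $\{D\ne0\}\cap\Omega$. The function $w=c/D$ cannot solve in $W$ an equation $\mathcal Lw=0$, where $\mathcal L$ is $c\Delta^2$ plus lower-order terms with coefficients in $C^\infty(\overline\Omega)$.
\end{lemma}

\begin{proof}
There is an open disc in $W$ whose boundary contains a zero $x_1$ of $D$. If $W\ne\Omega$, take the largest disc in $W$ around a point close to $\partial W\cap\Omega$. If $W=\Omega$, take an interior disc tangent at $x_0$. Let it have centre $0$ and radius $r_1$. We may assume $w>0$ in it.

If $\nabla D(x_1)\ne0$, then $D^5\mathcal Lw$ tends to $24c^2|\nabla D|^4\ne0$ at $x_1$, which is impossible. So $D=O(|x-x_1|^2)$, and $w$ is not integrable in the disc.

For $r<r_1$ let $\varphi_r=(r^2-|x|^2)_+^4\in W^{4,\infty}$. For $|x|<r$ we have
\[
\mathcal L^*\varphi_r=384\,c\,|x|^4+O(r^2-|x|^2).
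\]
Hence there is $\eta>0$ such that $\mathcal L^*\varphi_r\ge\eta$ on $r-\eta<|x|<r$, for all $r$ close to $r_1$. The identity $\int w\,\mathcal L^*\varphi_r=0$ bounds the integral of $w$ over this ring by a constant times its integral over $\{|x|\le r_1-\eta\}$. Letting $r\to r_1$ shows that $w$ is integrable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:plane}]
\emph{The set $\{D\ne0\}$.} Let $W$ be one of its components, and suppose that $\nabla B\not\equiv0$ in $W$. Take the curl of the second equation of \eqref{eq2}, and use the first one and \eqref{gradP}. This gives
\[
S_{12}(F_{11}-F_{22})-2S_{11}F_{12}=\frac2D\,P\,(\partial_1A\,\partial_2B-\partial_2A\,\partial_1B),\qquad F=\nabla^2B+\frac2D\nabla B\otimes\nabla B .
\]
By Lemma \ref{lem:rel}, $F$ is scalar. Equivalently, $f=\partial_1B+\mathrm i\,\partial_2B$ satisfies $\bar\partial f=-f^2/D$. By the Carleman similarity principle, the zeros of $\nabla B$ in $W$ are isolated. Consequently $P_1,P_2,P_3$ cannot all vanish on an open subset of $W$. Otherwise \eqref{gradP} would give $S_n\nabla B=0$ there, hence $\sigma_n=0$.

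Put $w=c/D$, $p=cP$ and $X=w^2\nabla B$. Since $DP=p/w$, the second equation of \eqref{eq2} becomes
\[
w\nabla p-p\nabla w+\sigma X=0 .
\]
Take its divergence and use \eqref{comp} and $\dv\sigma=0$. We obtain $K\!:\!\sigma_n=0$ for all $n$, where
\[
K=w\nabla^2b+\eps(X)-\tfrac12c\,(\Delta w)I .
\]
By Lemma \ref{lem:rel}, $K$ is scalar. The $P_n$ have no common open set of zeros, so $K=0$. Applying $\operatorname{inc}$ eliminates $X$ and leaves
\[
\Delta(c\Delta w)-2\operatorname{inc}(w\nabla^2b)=0\quad\text{in }W .
\]
This contradicts Lemma \ref{lem:blow}. Hence $\nabla B=0$ wherever $D\ne0$.

\emph{The interior of $\{D=0\}$.} Suppose that $\nabla B\ne0$ on an open subset. There $\sigma_n\nabla B=0$, so $\sigma_n=2P_n\,\tau\otimes\tau$, where $\tau$ is a unit tangent to the level curves of $B$. On a smaller open set, $P_1\ne0$ and $\sigma_n=h_n\sigma_1$. Equilibrium gives $\tau\cdot\nabla h_n=0$, so locally $h_n$ is a function of $B$. Comparing \eqref{comp} for $\sigma_1$ and for $\sigma_n$ gives
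\[
\Delta h_n+2\nabla\log|cP_1|\cdot\nabla h_n=0 .
\]
Along a curve transversal to the level curves, this is a regular linear ordinary differential equation of second order for $h_n$ as a function of $B$. Its solutions $1,h_2,h_3$ are linearly dependent, which is again a contradiction.

\emph{Conclusion.} The gradient of $B$ vanishes on a dense set, so $B\equiv1$. By \eqref{eq2}, each $DP_n$ is constant. If this constant were not zero, we would have $|P_n|\ge c'/|x-x_0|$ for some $c'>0$, which is incompatible with $P_n\in L^2(\Omega)$. So $DP_n=0$, that is, $(\alpha'-\alpha)\dv u_n=0$.
\end{proof}

\section{Conclusion}

We have studied whether finitely many internal fields, generated by loads fixed in advance, determine a smooth isotropic solid. The outcome is as follows.
\begin{enumerate}[label=(\roman*),noitemsep]
\item No finite family of static loads determines both moduli of all media, in dimension two or three. In particular, none enforces \eqref{E}, even locally with a varying pair of fields.
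\item In dimension three and at a positive frequency, no finite family satisfying Assumptions \ref{hyp} determines the shear modulus of all media.
\item In the plane, any three independent static loads determine the shear modulus, and they determine the bulk modulus wherever one of the fields changes volume.
\end{enumerate}
A uniqueness theorem for both moduli from finitely many static fields must therefore restrict the class of media, or let the loads be random or depend on the medium.

The constructions give no bound on the contrast of the moduli, and several questions are not settled here. We do not know whether finitely many prescribed \emph{static} loads determine the shear modulus in three dimensions, since Lemma \ref{lem:shell} uses inertia. At positive frequency we have not treated families whose span contains a non-zero rigid motion. It also remains open whether every smooth medium admits two loads, depending on that medium, for which \eqref{E} holds globally.

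\end{document}
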